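\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\btau}{\boldsymbol{\tau}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
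\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\sph}{sph}

\title[Counting congruences for $\GL_n$]{Counting level-raising congruences between cuspidal representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the regular algebraic, conjugate self-dual, cuspidal representations of $\GL_n$ over a CM field with a given weight, mod-$\ell$ Galois representation, and inertial type. At a split place not dividing $\ell$, the count for an arbitrary type is an explicit linear combination of the counts for minimal types. The residual representation may be reducible, and there is no condition at the places above $\ell$. We deduce level-raising and level-lowering theorems that preserve cuspidality. Nontempered Arthur parameters contribute a correction term, which we compute for unramified CM extensions from a graph of root numbers. This term forces congruences between nontempered and cuspidal representations.
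\end{abstract}
\maketitle

\section{Introduction}

The local types of the modular forms lifting an irreducible mod-$\ell$ Galois representation are understood through work of Ribet, Carayol \cite{Carayol}, and Diamond--Taylor \cite{DT}. Lang, Pollack, and Wake \cite{LPW} recently asked how many lifts there are of each type. For $p\equiv\pm1\pmod \ell$, they express the number of lifts of level $p^2$ through the numbers of lower level. Their formulae include reducible representations, and a correction term in weight two yields Mazur's Eisenstein congruences.

For $\GL_n$, lifts of prescribed type are constructed in \cite{Gee,BLGGT} using automorphy lifting. This requires a large residual image and hypotheses at $\ell$, and it does not count the lifts. When the residual representation is reducible there is a further difficulty. Congruences are produced on a unitary group, where a congruence class mixes stable and endoscopic forms, so the form obtained need not be cuspidal on $\GL_n$. Producing cuspidal forms in special cases of this situation is the subject of \cite{AT,Thorne} and a main step in the proof of symmetric power functoriality \cite{NT}.

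In this paper we prove a counting formula for the cuspidal representations themselves, for every $n$ and for types of any depth.

Let $E$ be a CM field with maximal totally real subfield $F$. Fix $n\ge2$, a prime $\ell$, and an isomorphism $\overline{\Q}_\ell\cong\C$. Throughout, we assume that
\begin{equation}\label{eq:ell}
[E(\zeta_\ell):E]>n .
\end{equation}
If $\ell$ is unramified in $E$, this says $\ell>n+1$. Write $\omega$ for the mod-$\ell$ cyclotomic character. Choose a place $\tilde w$ of $E$ above each finite place $w$ of $F$, and a complex embedding of $E$ above each real place $u$.

A \emph{weight} $\lambda=(\lambda_u)$ is a family of $n$-element subsets of $\frac{n-1}2+\Z$. A cuspidal representation $\Pi$ of $\GL_n(\A_E)$ has weight $\lambda$ if the Langlands parameter of each $\Pi_u$ is $\bigoplus_{a\in\lambda_u}(z/\bar z)^a$. A \emph{type} over a $p$-adic field $L$ is the restriction to $I_L\times\SL_2$ of a Langlands parameter for a general linear group, up to isomorphism. Let $\cC$ be the set of irreducible representations of the Weil group $W_L$ up to unramified twist. Every type is uniquely a sum of types $(\rho,k)=\rho\boxtimes\mathrm{Sym}^{k-1}$ with $\rho\in\cC$ and $k\ge1$.

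Fix a weight $\lambda$, a semisimple representation $\rbar:G_E\to\GL_n(\overline{\F}_\ell)$, and a place $v\nmid\ell$ of $F$ that splits in $E$. Let $q$ be its norm. For each finite $w\ne v$ fix a type $\tau_w$ over $E_{\tilde w}$, trivial for almost all $w$. For a type $\tau$ over $E_{\tilde v}$, let $N(\tau)$ be the number of conjugate self-dual cuspidal representations of $\GL_n(\A_E)$ with weight $\lambda$, residual representation $\rbar$, type $\tau$ at $v$, and type $\tau_w$ at every $w\neq v$.

\subsection{The vexing case}
The formula is simplest in the following situation, which includes the vexing primes of the two-dimensional theory.

\begin{theorem}\label{thm:vexing}
Suppose that no two of the Jordan--H\"older factors $\bar\rho_1,\dots,\bar\rho_s$ of $\rbar|_{G_{E_{\tilde v}}}$ are unramified twists of each other. Let $\rho_i$ be a lift of $\bar\rho_i$. Then $N\big((\rho_1,1)\oplus\dots\oplus(\rho_s,1)\big)$ does not depend on the lifts.
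\end{theorem}

\subsection{Counting level-raising congruences}
Let $\rho\in\cC$. Its reduction modulo $\ell$ consists of some number $e(\rho)$ of unramified twists of one irreducible representation. For each irreducible mod-$\ell$ representation up to unramified twist, choose one lift in $\cC$ and call it \emph{minimal}; for the trivial character choose $1$. Thus $\rho$ determines a minimal element $\rho^\circ$, and $\dim\rho=e(\rho)\dim\rho^\circ$. A type is \emph{minimal} if all the $\rho$ in it are minimal.

Let $R=\C[x_{\rho,k}]$ be the polynomial ring with one variable for each $(\rho,k)$. Its monomials $x^\tau$ correspond to types. Put $X_\rho(t)=1+\sum_{k\ge1}x_{\rho,k}t^k$. On the subring generated by the minimal variables, define a homomorphism $\Phi$ to $R$ by
\begin{equation}\label{eq:Phi}
\Phi\big(X_{\rho_0}(t)\big)=\prod_{\rho\,:\,\rho^\circ=\rho_0}X_\rho\big(t^{e(\rho)}\big).
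\end{equation}
Define nonnegative integers $a(\tau,\tau_0)$ by $\Phi(x^{\tau_0})=\sum_\tau a(\tau,\tau_0)x^\tau$.

We call $(\lambda,\rbar)$ \emph{exceptional} if it is the weight and residual representation of an Arthur parameter $\boxplus_i\pi_i[d_i]$ with some $d_i>1$ (see Section~\ref{sec:params}), and \emph{generic} otherwise. It is generic for every $\rbar$ if some $\lambda_u$ contains no two consecutive numbers. It is generic for every $\lambda$ if $\rbar$ has no nonzero summand of the form $\bar s\oplus\bar s\omega$.

\begin{theorem}\label{thm:generic}
If $(\lambda,\rbar)$ is generic, then for every type $\tau$,
\[
N(\tau)=\sum_{\tau_0\ \mathrm{minimal}}a(\tau,\tau_0)\,N(\tau_0).
\]
\end{theorem}

Because the coefficients are nonnegative, the theorem has the following immediate consequence. Its second assertion is the analogue of Carayol's lemma.

\begin{corollary}
Suppose that $(\lambda,\rbar)$ is generic. Then $N(\tau)>0$ if and only if $N(\tau_0)>0$ for some minimal $\tau_0$ with $a(\tau,\tau_0)>0$. In particular, every conjugate self-dual cuspidal lift of $\rbar$ of weight $\lambda$ is congruent to a cuspidal one of minimal type at $v$, with the same weight and the same types elsewhere.
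\end{corollary}

\begin{remarks}\hfill
\begin{enumerate}
\item Let $d$ be the order of $q$ modulo $\ell$ and suppose $n=dm$. Let $\rho_1,\dots,\rho_m\in\cC$ be distinct and $d$-dimensional, with $\rho_i^\circ=1$. For a partition $\nu$ of $n$, put $r_\nu=N(\bigoplus_i(1,\nu_i))$. The theorem gives
\[
N\Big(\bigoplus_{i=1}^m(\rho_i,1)\Big)=\sum_{\nu\vdash m}\frac{m!}{\nu_1!\,\nu_2!\cdots}\;r_{d\nu}.
\]
For $n=2$ the right side is $2r_{(1,1)}+r_{(2)}$ or $r_{(2)}$, according as $q\equiv1$ or $-1$. These are the formulae found over $\Q$ in \cite{LPW}.
\item Our results are numerical. We do not obtain integral module structures on the cuspidal part, as \cite{LPW} do for $\GL_2$. We also do not determine the minimal counts, or change the type at a nonsplit place.
\end{enumerate}
\end{remarks}

\subsection{Eisenstein congruences}
Let $\psi=\boxplus_i\pi_i[d_i]$ be an Arthur parameter with $|\psi|$ summands, and let $\Pi_\psi$ be its isobaric representation. The \emph{root number graph} $\Gamma_\psi$ has the summands as vertices, with an edge between $i$ and $j$ when
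\[
d_i+d_j\text{ is odd}\qquad\text{and}\qquad \varepsilon(\tfrac12,\pi_i\times\pi_j^\vee)^{\min(d_i,d_j)}=-1 .
\]
Put
\[
c(\psi)=2^{1-|\psi|}\sum_A(-2)^{|A|},
\]
where $A$ runs over the sets of edges that connect all the vertices. Thus $c(\psi)=1$ if $|\psi|=1$, and $c(\psi)=0$ if $\Gamma_\psi$ is disconnected. For connected $\Gamma_\psi$, it is $(-1)^{|\psi|-1}$ times the value at $(1,-1)$ of the Tutte polynomial.

A representation $Y$ of a $p$-adic general linear group has a class $[Y]$ in the ring of types, and $[\Pi_{\psi,\tilde w}]$ is an explicit product of determinants (Section~\ref{sec:char0}). Write $\coef_\tau$ for the coefficient of $x^\tau$. Setting $\tau_v=\tau$, define
\[
\delta(\tau)=\sum_\psi c(\psi)\prod_{w\ \mathrm{split}}\coef_{\tau_w}[\Pi_{\psi,\tilde w}].
\]
The sum is over the parameters with weight $\lambda$, residual representation $\rbar$, and some $d_i>1$ that are unramified at the inert places.

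\begin{theorem}\label{thm:exceptional}
Suppose that $E/F$ is unramified at all finite places and that $\tau_w$ is trivial for every inert $w$. Then for every $(\lambda,\rbar)$ and every $\tau$,
\[
N(\tau)+\delta(\tau)=\sum_{\tau_0\ \mathrm{minimal}}a(\tau,\tau_0)\big(N(\tau_0)+\delta(\tau_0)\big).
\]
\end{theorem}

The correction term can force cuspidal representations to exist.

\begin{theorem}\label{thm:eis}
Suppose that $E/F$ is unramified at all finite places and that $q\equiv-1\pmod\ell$. Let $\psi$ be a parameter with weight $\lambda$ and residual representation $\rbar$, unramified at $v$ and at the inert places. Let $U=\prod U_w$ be a level subgroup at the split places $w\ne v$ that fixes a nonzero vector in $\Pi_\psi$. In each of the following cases there is a conjugate self-dual cuspidal $\Pi$ with weight $\lambda$ and residual representation $\rbar$, unramified at the inert places, with a nonzero $U$-fixed vector and the stated type at $v$.
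\begin{enumerate}
\item Suppose $\psi=\pi'[2]$ and $\rbar=\bar s\oplus\bar s\omega$ with $\bar s$ irreducible. The type is one of $(1,2)\oplus(1,1)^{n-2}$ and $(1,3)\oplus(1,1)^{n-3}$.
\item Suppose $\psi=\pi\boxplus\pi'[2]$ and $\varepsilon(\frac12,\pi\times\pi'^\vee)=-1$. Suppose also that $\rbar=\rbar_1\oplus\bar s\oplus\bar s\omega$ with $\rbar_1,\bar s$ irreducible and $\rbar_1\not\cong\bar s\omega^j$ for all $j$. The type is $(\rho,1)\oplus(1,1)^{n-2}$, for any prescribed two-dimensional $\rho$ with $\rho^\circ=1$.
\end{enumerate}
\end{theorem}

The exact count behind this theorem is \eqref{eq:eiscount}. The use of the sign $-1$ to pass from nontempered to stable forms goes back to Bella\"iche and Chenevier \cite{BC}, who vary the weight in a family. Here the weight is fixed.

\subsection{Projectivity and the stable trace formula}
As in \cite{LPW}, the starting point is that integral automorphic forms are projective over the level group at $v$. Changing types by this principle is an old technique \cite{Carayol,Vig01}, and it underlies Shotton's Breuil--M\'ezard theorem for $\ell\ne p$ \cite{Shotton}. By itself it gives relations only for the whole spectrum of a unitary group.

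We show that these relations say exactly that a generating polynomial is killed by certain derivations of $R$. Their solutions therefore form a subring. Endoscopic terms are products of terms of smaller rank, so they can be removed by induction without splitting any lattice. We do this twice, first to pass to the stable trace and then to take its logarithm. Similar inductions are used to count automorphic representations, without reference to congruences, in \cite{Taibi,DGG}.

We use Mok's endoscopic classification \cite{Mok}. The results on which it was conditional are proved in the preprints \cite{AGIKMS,HD}.

\subsection{Structure of paper}
Section~\ref{sec:rep} recalls local representation theory, and Section~\ref{sec:local} proves the local form of the counting formula. Section~\ref{sec:proj} establishes projectivity for unitary groups, and Section~\ref{sec:stable} passes to the stable trace. Theorems~\ref{thm:vexing}, \ref{thm:generic}, and~\ref{thm:exceptional} are proved in Section~\ref{sec:count}, and Theorem~\ref{thm:eis} in Section~\ref{sec:eis}.

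\section{Representation theory of \texorpdfstring{$\GL_m(L)$}{GL(m,L)}}\label{sec:rep}

\subsection{Notation}
Let $L/\Q_p$ be a finite extension with residue field $\F_q$. Put $G_m=\GL_m(L)$ and $K_m=\GL_m(\cO_L)$, and let $K_m(j)$, $j\ge1$, be the principal congruence subgroups. A \emph{virtual representation} is a formal $\C$-linear combination of irreducible smooth representations in which, for each $j$, only finitely many have $K_m(j)$-fixed vectors. If $Y$ is a finite combination, it has a Harish-Chandra character $\Theta_Y$, and for regular semisimple $g\in K_m$ we have
\begin{equation}\label{eq:char}
\Theta_Y(g)=\tr\big(g\mid Y^{K_m(j)}\big)\qquad\text{for }j\gg0 .
\end{equation}
We identify $\cC$ with the set of supercuspidal representations up to unramified twist.

\subsection{Characteristic zero}\label{sec:char0}
By \cite{Zel}, the Grothendieck groups of the $G_m$ form a polynomial ring under parabolic induction, generated by the generalized Steinberg representations $\St_k(\rho)$. Sending all unramified twists of $\St_k(\rho)$ to $x_{\rho,k}$ defines a ring homomorphism $Y\mapsto[Y]$ to $R$. An irreducible generic representation of type $\tau$ has class $x^\tau$. The restriction of $Y$ to $K_m$ depends only on $[Y]$.

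Let $Y_a$ be the normalized Jacquet module of $Y$ for the standard parabolic subgroup with Levi factor $G_a\times G_{m-a}$. Again by \cite{Zel}, the map $Y\mapsto\sum_aY_a$ induces a ring homomorphism
\begin{equation}\label{eq:coproduct}
\nabla:R\to R\otimes R,\qquad \nabla(x_{\rho,k})=\sum_{i=0}^kx_{\rho,i}\otimes x_{\rho,k-i}.
\end{equation}
Here $x_{\rho,0}=1$, and $x_{\rho,k}=0$ for $k<0$.

If a tempered representation has type $\bigoplus_b(\rho_b,k_b)$, then by Tadi\'c's formula \cite{Tadic} its Speh representation of length $d$ has class
\begin{equation}\label{eq:tadic}
\prod_b\det\big(x_{\rho_b,\,k_b+i-j}\big)_{1\le i,j\le d}.
\end{equation}

Now let $H$ be any connected reductive $p$-adic group. Call a test function on $H$ \emph{compact} if it is supported on the elements that lie in compact subgroups. This set is open, closed, and stably invariant. A compact function is a finite sum of functions supported in compact open subgroups $U$. Averaging under conjugation by $U$ shows that its trace on $Y$ is a finite linear combination of multiplicities $\dim\Hom_U(\sigma,Y)$. The following lemma is standard.

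\begin{lemma}\label{lem:PW}
Let $\Lambda$ be a linear form on the Grothendieck group of $H$, supported on finitely many Bernstein components. Suppose that for every Levi subgroup $M$ and every irreducible representation $\sigma$ of $M$, the number $\Lambda(\Ind(\sigma\otimes\chi))$ is independent of the unramified character $\chi$. Then $\Lambda$ is the trace of a compact function.
\end{lemma}

\begin{proof}
By the trace Paley--Wiener theorem \cite{BDK}, $\Lambda$ is the trace of some test function $f$. Let $f_M$ be its constant term and $M^1$ the common kernel of the unramified characters of $M$. Since $\tr(\sigma\otimes\chi)(f_M)$ is independent of $\chi$, the restriction of $f_M$ to $M\smallsetminus M^1$ has trace zero on every $\sigma$. Its regular orbital integrals therefore vanish \cite{Kazhdan}.

A noncompact regular semisimple element of $H$ is elliptic in some $M$, and then it is not in $M^1$. By descent, the orbital integral of $f$ at this element is zero. Restricting $f$ to the compact elements thus changes no regular orbital integral, and hence no trace.
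\end{proof}

In particular, each form $Y\mapsto\coef_\tau[Y]$ on $G_m$ is a finite linear combination of forms $\dim\Hom_{K_m}(\sigma,Y)$.

\subsection{Modular representation theory}\label{sec:modular}
Assume $p\ne\ell$. An element of $K_m$ is \emph{$\ell$-singular} if its image in $\GL_m(\F_q)$ has order divisible by $\ell$, and \emph{$\ell$-regular} otherwise. We use three known facts.
\begin{enumerate}
\item[(M1)] Every supercuspidal mod-$\ell$ representation lifts. The reduction of an integral supercuspidal representation has supercuspidal support consisting of unramified twists of one representation. This support corresponds to the semisimplified reduction of the Langlands parameter \cite{Vig96,Vig01}.
\item[(M2)] Let $\rho_0$ be integral with supercuspidal reduction. An irreducible mod-$\ell$ representation whose supercuspidal support consists of unramified twists of $\bar\rho_0$ is a $\Z$-linear combination of products of Zelevinsky segment representations built from such twists. Each such product is the reduction of a product built from unramified twists of $\rho_0$ \cite[Lemme 9.41, Th\'eor\`eme 9.39]{MS14}.
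\item[(M3)] Jacquet modules of integral irreducible representations of $G_m$ are integral \cite[Proposition 6.7]{Dat05}.
\end{enumerate}
Fact (M1) justifies the definitions of $e(\rho)$ and $\rho^\circ$. Only finitely many $\rho$ have given $\rho^\circ$ and $e(\rho)$, since these data fix the dimension and Swan conductor. Hence \eqref{eq:Phi} is well defined.

\section{Computation of projective classes}\label{sec:local}

We continue to assume $p\neq\ell$.

\begin{definition}
A virtual representation $Y$ of $G_m$ is \emph{$\ell$-projective} if, for all $1\le a\le m$ and $j\ge1$, the character of $K_a\times K_{m-a}$ on $Y_a^{K_a(j)\times K_{m-a}(j)}$ vanishes at the $\ell$-singular elements.
\end{definition}

Let $J\subset R$ be the image of $\Phi$. It is a subring.

\begin{theorem}\label{thm:local}
If $Y$ is a finite $\ell$-projective virtual representation, then $[Y]\in J$.
\end{theorem}

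We first describe $J$ by derivations. We then prove the required relation for elliptic characters, and finally apply it to the Jacquet modules of $Y$.

For nonminimal $\rho$ and $k\ge1$, let $\partial_{\rho,k}$ be the derivation of $R$ with
\[
\partial_{\rho,k}(x_{\rho,j})=x_{\rho,j-k},\qquad \partial_{\rho,k}(x_{\rho^\circ,j})=-x_{\rho^\circ,j-e(\rho)k},
\]
that kills the other variables.

\begin{lemma}\label{lem:kernel}
The ring $J$ is the common kernel of the $\partial_{\rho,k}$. Every $A\in J$ satisfies
\[
\coef_\tau A=\sum_{\tau_0\ \mathrm{minimal}}a(\tau,\tau_0)\coef_{\tau_0}A .
\]
\end{lemma}

\begin{proof}
Define polynomial generators $y_{\rho,k}$ of $R$ by $\log X_\rho(t)=\sum_ky_{\rho,k}t^k$. Then
\[
\partial_{\rho,k}=\frac{\partial}{\partial y_{\rho,k}}-\frac{\partial}{\partial y_{\rho^\circ,e(\rho)k}},
\qquad
\Phi(y_{\rho_0,j})=\sum_{\rho^\circ=\rho_0,\ e(\rho)k=j}y_{\rho,k}.
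\]
The elements $\Phi(y_{\rho_0,j})$ and the nonminimal $y_{\rho,k}$ form another system of generators. In this system $\partial_{\rho,k}$ is the partial derivative with respect to $y_{\rho,k}$, which proves the first assertion. Setting the nonminimal variables to zero is a left inverse of $\Phi$, which proves the second.
\end{proof}

The next lemma is a form of the compatibility of the Jacquet--Langlands correspondence with congruences, due to Dat \cite{Dat12} and M\'inguez--S\'echerre \cite{MS17}.

\begin{lemma}\label{lem:elliptic}
Let $\rho\in\cC$, $e=e(\rho)$, and $a=k\dim\rho$. Let $Y$ be a finite virtual representation of $G_a$ whose character vanishes at the $\ell$-singular regular elliptic elements of $K_a$. Then
\[
\coef_{(\rho,k)}[Y]=\coef_{(\rho^\circ,ek)}[Y].
\]
\end{lemma}

\begin{proof}
Let $D$ be a central division algebra of degree $a$ over $L$. For each type $\tau=(\rho',k')$ of dimension $a$, let $\chi_\tau$ be the restriction to $\cO_D^\times$ of the character of the Jacquet--Langlands transfer of $\St_{k'}(\rho')$ \cite{DKV}. Since $D^\times/\cO_D^\times$ is cyclic, Clifford theory shows that each $\chi_\tau$ is multiplicity free and that distinct $\chi_\tau$ have no common constituent.

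Properly induced characters vanish at regular elliptic elements. Hence
\[
\chi_Y=\sum_{\tau=(\rho',k')}\coef_\tau[Y]\,\chi_\tau
\]
agrees with $(-1)^{a-1}\Theta_Y$ at matching regular elements. Call an element of $\cO_D^\times$ $\ell$-singular if its residue has order divisible by $\ell$. A regular element of $\cO_D^\times$ matches an element of $K_a$, and $\ell$-singularity of either is read from their common characteristic polynomial. As $\chi_Y$ is locally constant, it vanishes at all $\ell$-singular elements.

Take $\rho$ and $\rho^\circ$ integral. By (M1) and (M2), $\St_k(\rho)$ has the same reduction as some integral virtual representation $Y_0$ whose cuspidal support consists of unramified twists of $\rho^\circ$. Taking $K_a(j)$-invariants commutes with reduction. Brauer characters and \eqref{eq:char} then show that the characters of $\St_k(\rho)$ and $Y_0$ agree at the $\ell$-regular, regular semisimple elements of $K_a$. Therefore
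\begin{equation}\label{eq:proportional}
\chi_{(\rho,k)}=b\,\chi_{(\rho^\circ,ek)}\quad\text{on the $\ell$-regular elements of }\cO_D^\times
\end{equation}
for some constant $b$.

Every irreducible representation of $\cO_D^\times$ remains irreducible modulo $\ell$. Indeed, this group is an extension of a cyclic group by a pro-$p$ group. The restriction to that pro-$p$ group is a sum of distinct, transitively permuted irreducibles, and these stay distinct and irreducible modulo $\ell$.

By \eqref{eq:proportional} and the linear independence of irreducible Brauer characters, some constituent $\sigma$ of $\chi_{(\rho,k)}$ agrees on $\ell$-regular elements with a constituent $\sigma_0$ of $\chi_{(\rho^\circ,ek)}$. Since $\chi_Y$ is supported on those elements, $\langle\chi_Y,\sigma\rangle=\langle\chi_Y,\sigma_0\rangle$. These inner products are the two coefficients in the statement.
\end{proof}

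\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix a nonminimal $\rho$ and $k\ge1$. Put $a=k\dim\rho$ and $\Lambda=\coef_{(\rho,k)}-\coef_{(\rho^\circ,e(\rho)k)}$. We have $\Lambda(AB)=\Lambda(A)B(0)+A(0)\Lambda(B)$, so $(\Lambda\otimes1)\nabla$ is a derivation of $R$. By \eqref{eq:coproduct} it is $\partial_{\rho,k}$. Thus $\partial_{\rho,k}[Y]$ is zero if $a>m$, and is $(\Lambda\otimes1)[Y_a]$ otherwise.

For an irreducible representation $\sigma$ of $K_{m-a}$, consider the finite virtual representation $Y_\sigma=\Hom_{K_{m-a}}(\sigma,Y_a)$ of $G_a$. If $g\in K_a$ is $\ell$-singular, so is $(g,h)$ for every $h\in K_{m-a}$. Averaging over $h$ gives $\tr(g\mid Y_\sigma^{K_a(j)})=0$ for large $j$. By \eqref{eq:char} and Lemma~\ref{lem:elliptic}, $\Lambda[Y_\sigma]=0$.

The multiplicities of the various $\sigma$ determine all coefficients on $G_{m-a}$, by Lemma~\ref{lem:PW}. Hence $(\Lambda\otimes1)[Y_a]=0$, and Lemma~\ref{lem:kernel} applies.
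\end{proof}

\section{Projectivity of automorphic cohomology}\label{sec:proj}

From now on $L=E_{\tilde v}$. Let $1\le m\le n$. Choose a unitary group $G$ in $m$ variables for $E/F$ that is quasi-split at all finite places. We take it to be definite at all real places except possibly one, where it has signature $(m-1,1)$. One of these two choices satisfies the parity condition for existence. Identify $G(F_v)$ with $G_m$.

Let $V$ be an irreducible algebraic representation of $\mathrm{Res}_{F/\Q}G$, and let
\[
\cH=\sum_i(-1)^iH^i_{(2)}(G,V)
\]
be the alternating sum of the $L^2$-cohomology groups, in the limit over all levels. Let $U\subset G(\A_F^{\infty,v})$ be compact open and $\sigma$ a smooth finite-dimensional representation of $U$. Choose a finite set $S$ of places, containing $v$ and those above $\ell$, outside which $U$ is hyperspecial and $\sigma$ is trivial. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$, and let $\T$ be the spherical Hecke algebra over $\cO$ at the split places outside $S$.

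\begin{proposition}\label{prop:proj}
For every maximal ideal $\m\subset\T$ of residue characteristic $\ell$, the virtual representation $\Hom_U(\sigma,\cH)_\m$ of $G_m$ is $\ell$-projective.
\end{proposition}

\begin{proof}
Suppose first that $G$ is anisotropic, so that $L^2$-cohomology is ordinary cohomology. Let $U$ act on $V$ through the places above $\ell$, and choose a $U$-stable lattice $W\subset V\otimes\sigma^\vee$. Fix $a$ and $j$. Let $C^\bullet$ be the cochain complex of the locally symmetric orbifold of level $UK_m(j)$ with coefficients in $W$. We use adelic singular cochains, on which Hecke operators act by chain maps \cite[\S6.2]{KT}.

By \eqref{eq:ell}, $\GL_m(E)$ has no element of order $\ell$. The stabilizers $\Gamma$ of the cells of an equivariant triangulation therefore have order prime to $\ell$. The cellular cochain groups are finite sums of modules $(\cO[K_m/K_m(j)]\otimes W)^\Gamma$, which are summands of free modules. So $C^\bullet$ is perfect over $\cO[K_m/K_m(j)]$. It remains perfect over $\cO[B]$, where $B$ is the image of $K_a\times K_{m-a}$.

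Let $T$ be the Hecke operator of level $K_m(j)$ attached to $z=\mathrm{diag}(\varpi_L1_a,1_{m-a})$. It commutes with $B$ and $\T$. For an admissible representation $Y$, the natural map
\[
Y^{K_m(j)}\longrightarrow Y_a^{K_a(j)\times K_{m-a}(j)}
\]
is surjective and $B$-equivariant. Its kernel is the generalized kernel of $T$, and it carries $T$ to $z$ times a power of $q^{1/2}$ \cite[\S4.1]{Casselman}. The cohomology has a $G_m$-stable lattice, so by (M3) every nonzero eigenvalue of $T$ on it is an $\ell$-adic unit.

The image of $\T[T]$ in the endomorphism ring of $C^\bullet$ in the derived category of $\cO[B]$ is a finite commutative $\cO$-algebra. Take its idempotent for the maximal ideals that lie over $\m$ and do not contain $T$. This cuts out a perfect complex. By the previous paragraph, its rational Euler characteristic is the space of $K_a(j)\times K_{m-a}(j)$-invariants in the Jacquet module of $\Hom_U(\sigma,\cH)_\m$. Characters of projective $\cO[B]$-modules vanish at $\ell$-singular elements, which proves the claim in this case.

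If $G$ is isotropic, then $F=\Q$ and $G(\mathbb R)=\mathrm U(m-1,1)$. By \cite{Zucker}, $H^i_{(2)}$ is $H^i$ for $i<m-1$, is $H_c^i$ for $i>m-1$, and is the image of $H^i_c\to H^i$ for $i=m-1$. The long exact sequence for the Borel--Serre boundary gives
\[
\cH=\sum_i(-1)^iH^i(G,V)-\sum_{i\ge m-1}(-1)^iH^i_\partial(G,V).
\]
The argument above applies to the first sum, using the Borel--Serre compactification.

Each $H^i_\partial$ is parabolically induced from a space of algebraic modular forms on the Levi subgroup $\mathrm{Res}_{E/\Q}\mathbb G_m\times \mathrm U(m-2)$, whose locally symmetric spaces are finite sets. Thus $\Hom_U(\sigma,H^i_\partial)$ has a lattice stable under $G_m$ and $\T$ that is a finite sum of parabolic inductions of lattices of such forms. At level $j$ these lattices are projective, again by \eqref{eq:ell}. Inflation across a $p$-group and induction preserve projectivity. So the same argument applies to each $H^i_\partial$, regarded as a complex in one degree.
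\end{proof}

\section{The stable trace in a congruence class}\label{sec:stable}

\subsection{Arthur parameters}\label{sec:params}
A \emph{weight of rank $m$} is a family $(\lambda_u)$ of $m$-element subsets of $\frac{n-1}2+\Z$, where $n$ remains fixed. A \emph{parameter} of this weight is a formal sum $\psi=\boxplus_i\pi_i[d_i]$ with the following properties. Each $\pi_i$ is a conjugate self-dual cuspidal representation of some $\GL_{n_i}(\A_E)$. At each $u$, the parameter of $\pi_i$ is a sum of characters $(z/\bar z)^a$. The strings
\[
a-\tfrac{d_i-1}2,\ a-\tfrac{d_i-3}2,\ \dots,\ a+\tfrac{d_i-1}2,
\]
as $i$ and $a$ vary, partition $\lambda_u$. We call $\psi$ \emph{tempered} if every $d_i$ is $1$.

Let $\eta$ be the quadratic character of $E/F$. Choose a unitary Hecke character $\mu$ of $E$ extending $\eta$ and unramified wherever $E/F$ is. To see that one exists, let $U_0$ be the product of the local unit groups of $E$ at those places. If $x=eu$ lies in $\A_F^\times\cap E^\times U_0$, then $e$ is real at infinity, so $e\in F$ and $\eta(x)=1$. Hence $\eta$ extends to a character trivial on $E^\times U_0$.

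Each $\pi_i$ becomes regular algebraic after twisting by a power of $\mu$. By \cite{CH,Caraiani}, its local components are tempered, and there is a semisimple Galois representation $r(\psi)$ attached to $\Pi_\psi|\det|^{(1-n)/2}$. This representation is compatible with the local Langlands correspondence away from $\ell$, up to semisimplification. It is additive in $\psi$, and $r(\pi[d])$ is a sum of $d$ consecutive cyclotomic twists of one representation.

A \emph{class} is a pair $\alpha=(\lambda,\rbar)$ of some rank $m\le n$. Let $\Psi(\alpha)$ be the set of parameters with this weight and semisimplified residual representation. The class is \emph{generic} if all members of $\Psi(\alpha)$ are tempered. We write $\alpha=\alpha_1+\alpha_2$ if the weight of $\alpha$ is the disjoint union, and its representation the direct sum, of those of $\alpha_1$ and $\alpha_2$. A class has finitely many such decompositions.

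Let $\mathrm U_m$ be the quasi-split unitary group. The twists $\psi\otimes\mu^{n-m}$ are exactly its discrete Arthur parameters with the corresponding regular infinitesimal character. The sign condition is automatic by \cite[Corollary 2.5.5]{Mok}. Let $f_w\mapsto f_w(\psi)$ be the stable linear form on $\mathrm U_m(F_w)$ attached to this twist \cite[Theorem 3.2.1]{Mok}. For finite $w$ it has the following properties.
\begin{enumerate}
\item[(A1)] If $w$ splits, it is the character of an unramified twist of $\Pi_{\psi,\tilde w}$.
\item[(A2)] If $\psi$ is tempered, it is the sum of the characters in the local $L$-packet.
\item[(A3)] It is a twisted trace on $\Pi_{\psi,w}$ of a function depending only on $f_w$. If $w$ is unramified in $E$ and $f_w$ is the unit of the spherical Hecke algebra, its value is $1$ when $\Pi_{\psi,\tilde w}$ is unramified and $0$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:types}
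For every finite $w$ and every $m$-dimensional type $\tau$ there is a compact function $f_\tau$ on $\mathrm U_m(F_w)$ such that, for tempered $\psi$, the value $f_\tau(\psi)$ is $1$ if $\Pi_{\psi,\tilde w}$ has type $\tau$ and $0$ otherwise. If $w$ splits, we can arrange that $f_\tau(\psi)=\coef_\tau[\Pi_{\psi,\tilde w}]$ for all $\psi$. If $w$ is unramified and $\tau$ is trivial, we can take the spherical unit.
\end{lemma}

\begin{proof}
For split $w$ apply Lemma~\ref{lem:PW} to $\coef_\tau$. For trivial $\tau$ this form is the dimension of the spherical vectors. Together with (A3), this gives the last assertion.

Let $w$ be nonsplit. Fix a Whittaker datum, and call a tempered representation of a Levi subgroup \emph{distinguished} if it corresponds to the trivial character of the component group of its parameter. Each packet has one distinguished member. The constituents of a unitary induction of a tempered $\sigma$ all have the parameter of $\sigma$. Exactly one of them, counted with multiplicity, is distinguished if $\sigma$ is, and none otherwise \cite[Theorems 2.5.1 and 3.4.3]{Mok}.

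Define $\Lambda$ on the basis of standard modules $\Ind(\sigma\otimes\chi)$ as follows. Its value is $1$ if $\sigma$ is distinguished and its parameter, after base change to $\GL_m$ and twisting by $\mu^{m-n}$, has type $\tau$. Otherwise its value is $0$. By induction in stages, the same rule gives $\Lambda(\Ind(\sigma\otimes\chi))$ for tempered $\sigma$ and every unramified $\chi$, so this value is independent of $\chi$. Standard modules span the Grothendieck group of each Levi subgroup, so the independence holds for all $\sigma$. Only finitely many discrete parameters of Levi subgroups, up to unramified twist, give the type $\tau$. Lemma~\ref{lem:PW} therefore applies, and (A2) gives the result.
\end{proof}

\subsection{Projectivity of the stable trace}
Put
\[
z(\psi)=2^{-|\psi|}(-1)^{\#\{\text{edges of }\Gamma_\psi\}}\sgn(\psi),
\qquad
\sgn(\psi)=(-1)^{[F:\Q]\sum_in_i\lfloor d_i^2/4\rfloor}.
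\]
These numbers arise as follows. The stable multiplicity formula \cite[Theorem 5.1.2]{Mok} says that $\psi$ contributes $2^{1-|\psi|}\varepsilon_\psi(s_\psi)\prod_wh_w(\psi)$ to the stable discrete trace $S^{\mathrm U_m}(h)$. By the definition of Arthur's sign character,
\[
\varepsilon_\psi(s_\psi)=\prod_{i<j,\ d_i+d_j\ \mathrm{odd}}\varepsilon(\tfrac12,\pi_i\times\pi_j^\vee)^{\min(d_i,d_j)}=(-1)^{\#\{\text{edges of }\Gamma_\psi\}}.
\]

Let $\phi_\lambda$ be the Euler--Poincar\'e function at infinity for the weight $\lambda$ twisted by $\mu^{n-m}$, normalized to have stable trace $1$ on the discrete series packet. At a real place the stable form of $\psi$ is the Adams--Johnson character \cite{AMR}. In its expansion in stable standard characters, the discrete series packet has coefficient $(-1)^b$, where $2b$ is the dimension of the symmetric space of the quasi-split form of $\prod_i\mathrm U(d_i)^{n_i}$ \cite{AJ}. Thus $\phi_\lambda(\psi)=\sgn(\psi)$, and
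\begin{equation}\label{eq:stable}
S^{\mathrm U_m}(\phi_\lambda\otimes h^\infty)=2\sum_{\psi\text{ of weight }\lambda}z(\psi)\,h^\infty(\psi).
\end{equation}

Call a function on $\mathrm U_m(\A_F^{\infty,v})$ compact if it is a finite sum of products of local compact functions, almost all of them spherical units. For such an $f$ and a class $\alpha$ of rank $m$, define
\[
Z(\alpha,f)=\sum_{\psi\in\Psi(\alpha)}z(\psi)f(\psi)\,[\Pi_{\psi,\tilde v}]\in R .
\]
This sum is finite. Indeed, $\rbar$ bounds the conductor of $\Pi_\psi$ above $v$, because reduction preserves the Swan conductor, and (A3) bounds it elsewhere.

\begin{proposition}\label{prop:stable}
For every $\alpha$ and every compact $f$, we have $Z(\alpha,f)\in J$.
\end{proposition}

\begin{proof}
We use induction on the rank $m$ of $\alpha=(\lambda,\rbar)$, and may assume $\Psi(\alpha)$ is nonempty. Take $G$ as in Section~\ref{sec:proj} and identify $G(\A_F^\infty)$ with $\mathrm U_m(\A_F^\infty)$. Choose $V$ so that its cohomology detects the infinitesimal character of $\lambda$ twisted by $\mu^{n-m}$, and choose $S$ large enough for $f$.

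Let $h=h_\infty\otimes h_v\otimes(\theta*f)$. Here $h_\infty$ is the Euler--Poincar\'e function of $V$, while $h_v$ and $\theta\in\T$ are arbitrary. The discrete part of the trace formula for $h$ is the trace of $h^\infty$ on $\cH$ \cite{Arthur89}. Its stabilization \cite{Arthur03} reads
\begin{equation}\label{eq:stabilization}
\tr(h^\infty\mid\cH)=\sum_H\iota(G,H)\,S^H(h^H).
\end{equation}
The groups $H$ are $\mathrm U_m$ and the products $\mathrm U_a\times\mathrm U_b$ with $a+b=m$ and $a,b>0$. We define the $L$-embeddings using $(\mu^{-b},\mu^{-a})$. With our conventions, a pair of parameters $(\psi_1,\psi_2)$ then maps to $\psi_1\boxplus\psi_2$.

Up to constants independent of $h_v$ and $\theta$, the transfers are as follows.
\begin{itemize}
\item For $H=\mathrm U_m$, the transfer is a nonzero multiple of $\phi_\lambda\otimes h^\infty$.
\item For $H=\mathrm U_a\times\mathrm U_b$, the transfer of $h_\infty$ is a linear combination of functions $\phi_{\lambda_1}\otimes\phi_{\lambda_2}$ with $\lambda=\lambda_1\sqcup\lambda_2$ \cite[\S7]{Kottwitz}.
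\item At a split place, transfer is dual to parabolic induction, up to the twists by $\mu$. This applies to $h_v$ and $\theta$.
\item Matching elements are simultaneously compact. So a transfer of a compact function remains a transfer after restriction to the compact elements. Spherical units transfer to spherical units almost everywhere. The transfer of $f$ is thus a finite sum of products $f_1\otimes f_2$ of compact functions.
\end{itemize}

Substitute \eqref{eq:stable} into \eqref{eq:stabilization}. By linear independence of characters, the result is an identity of virtual representations of $G_m$ with an action of $\T$. The split places have density one in $E$. By the Chebotarev and Brauer--Nesbitt theorems, there is a maximal ideal $\m\subset\T$ such that a parameter of weight $\lambda$ contributing to this identity has its eigensystem over $\m$ exactly when it lies in $\Psi(\alpha)$. Localize at $\m$ and take classes in $R$. We obtain
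\[
[Y]=\gamma\,Z(\alpha,f)+\sum_{\alpha_1+\alpha_2=\alpha}\ \sum_{f_1,f_2}\gamma_{\alpha_1,\alpha_2,f_1,f_2}\,Z(\alpha_1,f_1)\,Z(\alpha_2,f_2),
\]
where $\gamma\ne0$, the sums are finite, and $\alpha_1,\alpha_2$ have smaller rank.

Here $Y$ is a linear combination of virtual representations $\Hom_U(\sigma,\cH)_\m$, because $f$ is compact. It is $\ell$-projective by Proposition~\ref{prop:proj}, and it is finite because the other side of the localized identity is. Hence $[Y]\in J$ by Theorem~\ref{thm:local}. The products lie in $J$ by induction, since $J$ is a ring. Therefore $Z(\alpha,f)\in J$.
\end{proof}

\section{Counting cuspidal representations}\label{sec:count}

The stable trace still contains parameters with several summands. We remove them by the usual expansion of a sum over graphs into connected components.

A \emph{global type} $\btau=(\tau_w)$ is a family of types of a common dimension, one for each finite $w$ and almost all trivial. Let $\widehat R$ be the ring of formal sums $\sum b_{\btau}x^{\btau}$, with multiplication given by direct sum of types. This is well defined because a global type has finitely many decompositions. The derivations $\partial_{\rho,k}$ act through the component at $v$. Their common kernel $\widehat J$ is a subring.

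Using the functions of Lemma~\ref{lem:types}, with spherical units wherever possible, put
\[
[\psi]=\sum_{\btau}\Big(\prod_wf_{\tau_w}(\psi)\Big)x^{\btau},
\qquad
Z(\alpha)=\sum_{\psi\in\Psi(\alpha)}z(\psi)[\psi],
\qquad
C(\alpha)=\sum_{\psi\in\Psi(\alpha)}c(\psi)[\psi].
\]
If we fix the types away from $v$, then $Z(\alpha)$ gives the polynomial $Z(\alpha,\bigotimes_{w\ne v}f_{\tau_w})$. So $Z(\alpha)\in\widehat J$ by Proposition~\ref{prop:stable}.

We work in either of two settings.
\begin{enumerate}
\item[(G)] The class $\alpha$ is generic.
\item[(U)] The extension $E/F$ is unramified at all finite places. We then replace $\widehat R$ by its quotient in which only types trivial at every inert place survive. By (A3), we may discard parameters ramified at an inert place.
\end{enumerate}
In both settings $\sgn(\psi)=1$. For (U), this holds because $1=\eta(-1)=(-1)^{[F:\Q]}$. In both settings we also have
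\begin{equation}\label{eq:mult}
[\psi_1\boxplus\psi_2]=[\psi_1][\psi_2]
\end{equation}
for the parameters under consideration. For (G), each side is the monomial of the global type. For (U), it follows from (A3) and the multiplicativity of $Y\mapsto[Y]$ at split places.

\begin{proposition}\label{prop:connected}
In either setting, $C(\alpha)\in\widehat J$.
\end{proposition}

\begin{proof}
Writing $-1=1+(-2)$ for each edge gives
\[
z(\psi)=2^{-|\psi|}\sum_A(-2)^{|A|},
\]
where $A$ runs over all sets of edges of $\Gamma_\psi$. Group the sets $A$ according to the partition of the vertices into connected components. The graph of a subsum of $\psi$ is the induced subgraph, so
\[
z(\psi)=\sum_{\psi=\psi_1\boxplus\dots\boxplus\psi_s}\ \prod_{i=1}^s\tfrac12c(\psi_i).
\]
The sum is over unordered decompositions into nonempty subsums. Multiply by $[\psi]$ and sum over $\Psi(\alpha)$. By \eqref{eq:mult},
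\begin{equation}\label{eq:exp}
Z(\alpha)=\tfrac12C(\alpha)+\sum_{s\ge2}\ \sum_{\alpha=\alpha_1+\dots+\alpha_s}\ \prod_{i=1}^s\tfrac12C(\alpha_i).
\end{equation}
No symmetry factors appear, since the $\alpha_i$ have disjoint weights and are therefore distinct.

A product in \eqref{eq:exp} vanishes unless every $\Psi(\alpha_i)$ is nonempty. In that case each $\alpha_i$ is generic if $\alpha$ is. So the products lie in $\widehat J$ by induction on the rank. Since $Z(\alpha)\in\widehat J$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:generic} and~\ref{thm:exceptional}]
The graph of a tempered parameter has no edges. Thus $c(\psi)=1$ if it is cuspidal and $c(\psi)=0$ otherwise. Take $\alpha=(\lambda,\rbar)$ and fix the types away from $v$. The resulting component of $C(\alpha)$ is $\sum_\tau N(\tau)x^\tau$ in setting (G), and $\sum_\tau(N(\tau)+\delta(\tau))x^\tau$ in setting (U). It lies in $J$ by Proposition~\ref{prop:connected}. Now apply Lemma~\ref{lem:kernel}.
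\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vexing}]
Since $\omega$ is unramified at $v$, the hypothesis excludes a summand $\bar s\oplus\bar s\omega$ of $\rbar$. So $(\lambda,\rbar)$ is generic. By local-global compatibility, the only minimal type that can occur is $\tau_0=\bigoplus_i(\rho_i^\circ,1)$. By \eqref{eq:Phi}, $\Phi(x_{\rho_i^\circ,1})$ is the sum of the $x_{\rho,1}$ over the lifts $\rho$ of $\bar\rho_i$. The $\rho_i^\circ$ are distinct, so $a(\tau,\tau_0)=1$ for each type $\tau$ in the statement. Hence $N(\tau)=N(\tau_0)$.
\end{proof}

\section{Congruences with nontempered representations}\label{sec:eis}

We work in setting (U). The first lemma is a standard computation.

\begin{lemma}\label{lem:root}
Let $\pi,\pi'$ be cuspidal constituents of parameters, unramified at the inert places. Then $\varepsilon(\frac12,\pi\times\pi'^\vee)$ depends only on their archimedean components.
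\end{lemma}

\begin{proof}
Compute with a nontrivial additive character $\xi$ of $\A_E/(E+\A_F)$. By conjugate self-duality, the two places above a split place contribute $\varepsilon(M,\xi)\varepsilon(M^\vee,\xi^{-1})=1$, where $M$ is the local parameter of $\pi\times\pi'^\vee$. At an inert place $M$ is unramified. The factor there is a power, depending only on $\xi$, of the value of $\det M$ at a uniformizer of $F_w$. The central characters of $\pi$ and $\pi'$ restrict to $1$ or $\eta$ on $\A_F^\times$, and the archimedean components determine which. They therefore determine all the local factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eis}]
Let $\alpha=(\lambda,\rbar)$, and let $b$ be the rank of $\pi'$. For any class $\beta$, write $\mathcal N(\beta)$ for the sum of $[\psi']$ over the cuspidal members of $\Psi(\beta)$. Write $\mathcal P(\beta)$ for the same sum over the members of the form $\sigma'[2]$.

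The hypotheses on $\rbar$ show that a nontempered member of $\Psi(\alpha)$ has the form $\sigma'[2]$ in case (1), and $\sigma\boxplus\sigma'[2]$ in case (2). Here $\sigma'$ has rank $b$ and $\sigma$ is cuspidal with residual representation $\rbar_1$. In case (2), the coefficient $c$ is $-1$ if the root number is $-1$, and zero otherwise. By Lemma~\ref{lem:root},
\[
C(\alpha)=
\begin{cases}
\mathcal N(\alpha)+\mathcal P(\alpha)&\text{in case (1),}\\
\mathcal N(\alpha)-\sum\mathcal N(\alpha_1)\mathcal P(\alpha_2)&\text{in case (2).}
\end{cases}
\]
The last sum is over the decompositions of $\alpha$ in which $\alpha_1$ has residual representation $\rbar_1$ and the weights give root number $-1$.

Choose a two-dimensional $\rho\in\cC$ with $\rho^\circ=1$. These exist because $\ell\mid q+1$: induce from the unramified quadratic extension a character whose restriction to inertia has order $\ell$. Put $\partial=\partial_{\rho,1}$ and $x_k=x_{1,k}$, so that $\partial x_k=-x_{k-2}$. Proposition~\ref{prop:connected} gives $\partial C(\alpha)=0$. It also gives $\partial\mathcal N(\alpha_1)=0$, because $\mathcal N(\alpha_1)=C(\alpha_1)$. Thus
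\begin{equation}\label{eq:dN}
\partial\mathcal N(\alpha)=
\begin{cases}
-\partial\mathcal P(\alpha)&\text{in case (1),}\\
\sum\mathcal N(\alpha_1)\,\partial\mathcal P(\alpha_2)&\text{in case (2).}
\end{cases}
\end{equation}

Let $\sph:R\to\C$ be the homomorphism that sends $x_1$ to $1$ and the other variables to $0$. Put
\[
\tau_\rho=(\rho,1)\oplus(1,1)^{n-2},\qquad \tau_k=(1,k)\oplus(1,1)^{n-k}\quad(k=2,3),
\]
omitting $\tau_3$ if $n=2$. For an $n$-dimensional type $\tau$, the number $\sph(\partial x^\tau)$ is $1$ for $\tau_\rho$, is $-1$ for $\tau_2$ and $\tau_3$, and is zero otherwise.

By \eqref{eq:tadic}, the class of $\sigma'[2]$ at $v$ is the product of the polynomials
\[
Q_{\rho',k}=x_{\rho',k}^2-x_{\rho',k-1}x_{\rho',k+1}
\]
over the summands $(\rho',k)$ of the type of $\sigma'$. We have $\sph Q_{1,1}=1$, and $\sph$ kills the other $Q_{\rho',k}$. Moreover,
\[
\partial Q_{1,1}=1,\qquad \partial Q_{1,2}=x_1^2-2x_2,
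\]
and every other $\partial Q_{\rho',k}$ lies in the kernel of $\sph$. Therefore $\sph\circ\,\partial$ takes the following values on the class of $\sigma'[2]$. It is $b$ if $\sigma'$ is unramified at $v$, it is $1$ if $\sigma'$ has type $(1,2)\oplus(1,1)^{b-2}$, and it is zero otherwise.

Apply $\sph$ to \eqref{eq:dN} at $v$. At the other split places apply the form $\dim(-)^U$, which is nonzero on only finitely many types. Let $N_U(\tau)$ count the cuspidal members of $\Psi(\alpha)$ of type $\tau$ at $v$, each weighted by the dimension of its $U$-fixed vectors at those places. We obtain
\begin{equation}\label{eq:eiscount}
N_U(\tau_\rho)-N_U(\tau_2)-N_U(\tau_3)=
\begin{cases}
-(b\,m_0+m_1)&\text{in case (1),}\\
\phantom{-(}b\,m_0+m_1&\text{in case (2).}
\end{cases}
\end{equation}
Here $m_0$ and $m_1$ are similarly weighted counts of the nontempered $\psi'\in\Psi(\alpha)$ with $c(\psi')\ne0$. The first counts those unramified at $v$. The second counts those for which $\sigma'$ has type $(1,2)\oplus(1,1)^{b-2}$ at $v$ and, in case (2), $\sigma$ is unramified at $v$.

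Both counts are nonnegative, and $m_0>0$ because $\psi$ contributes. Hence $N_U(\tau_2)+N_U(\tau_3)>0$ in case (1), and $N_U(\tau_\rho)>0$ in case (2).
\end{proof}

\end{document}
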